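\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rp}{\cR_{\mathrm{perm}}}
\newcommand{\Rl}{\cR_{\mathrm{preLie}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\allowdisplaybreaks

\begin{document}

\title[Affinization characterizations of bialgebras]{Affinization characterizations of perm bialgebras, pre-Lie bialgebras and bialgebras over cyclic operads}
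\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17A30, 17B62, 17B65, 17D25, 18M70}
\keywords{Lie bialgebra, affinization, perm bialgebra, pre-Lie bialgebra, cyclic operad, symplectic Lie algebra}

\begin{abstract}
Lin, Zhou and Bai exhibited one quadratic pre-Lie algebra $A$ such that $P\ot A$ is a completed Lie bialgebra exactly when $P$ is a perm bialgebra, and one quadratic perm algebra with the same property for pre-Lie bialgebras. We determine all such algebras. A quadratic graded perm algebra has the property if and only if it has a nonzero triple product. A quadratic graded pre-Lie algebra has it if and only if its derived Lie algebra is not isotropic and the maps $a\mapsto (aa)a$ and $a\mapsto a(aa)$ are linearly independent. All exceptions are Lie solvable of derived length at most $3$, and this bound is attained. The least dimensions of a perm algebra and a pre-Lie algebra with the property are $2$ and $4$. These results rest on a necessary and sufficient condition which is valid for every cyclic or anticyclic binary quadratic operad and assumes no bilinear form. It shows that the bialgebras over each such operad have an affinization characterization, and that the second factor must be quadratic when its product and coproduct have zero annihilators.
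\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper determines when a class of bialgebras is characterized by the requirement that the tensor product with a fixed algebra be a Lie bialgebra. We answer the question for all cyclic and anticyclic binary quadratic operads, and we make the answer explicit for perm bialgebras and pre-Lie bialgebras.

\subsection{Affinization characterizations of bialgebras}
Let $\cP$ be a binary quadratic operad with Koszul dual $\cP^!$. If $B$ is a $\cP$-algebra and $A$ is a $\cP^!$-algebra, then $B\ot A$ is a Lie algebra \cite{GK}. Hong, Bai and Guo \cite{HBG} lifted this fact to Novikov bialgebras. Lin, Zhou and Bai \cite[Theorems~3.10 and~4.6]{LZB} proved that $B\ot A$ is a completed Lie bialgebra when $B$ is a perm bialgebra and $A$ is a quadratic $\ZZ$-graded pre-Lie algebra, and also when the two types are exchanged. In each case they proved the converse for one particular $A$, by comparing coefficients of Laurent polynomials. When both implications hold, we say that $A$ \emph{characterizes} the bialgebras in question.

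Later work has treated further operads one at a time. Hou and Lin \cite{HL} constructed Lie bialgebras from Leibniz and Zinbiel bialgebras and found an algebra characterizing the latter. Diassociative bialgebras are used in \cite{HLLZ}, and there are versions with targets other than Lie bialgebras \cite{Hou,SW}. On the operadic side, Bai, Dotsenko, Liu and Wang \cite{BDLW} observed that the canonical morphism from the Lie operad to $\cP\ot\cP^!$ respects cyclic structures. Combined with the description of bialgebras by Manin triples, for which see \cite{Ward} in the setting of cyclic operads, this explains the direct implication for quadratic $A$. Our concern is the converse, and the necessity of the hypotheses on $A$.

\subsection{Bialgebras over cyclic and anticyclic operads}
The introduction of \cite{LZB} predicts that bialgebras described by Manin triples can in general be affinized by quadratic algebras. We confirm this, including the converse, for every cyclic or anticyclic binary quadratic operad $\cP$. A quadratic graded $\cP^!$-algebra characterizes $\cP$-bialgebras if and only if it satisfies no identity of degree three beyond those of $\cP^!$. Such algebras always exist, both in finite dimension and on spaces of Laurent polynomials.

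Our criterion applies more generally to any graded space $A$ with products and completed coproducts, with no axioms and no bilinear form assumed. It implies that if $A$ turns all $\cP$-bialgebras into Lie bialgebras, and $A$ and its restricted dual have zero annihilators, then the coproducts come from an invariant form. So in this case the quadratic hypothesis of \cite{HBG,LZB} is forced.

\subsection{Perm bialgebras and pre-Lie bialgebras}
A quadratic graded perm algebra characterizes pre-Lie bialgebras unless all its triple products vanish. Let $(A,\diamond,\omega)$ be a quadratic graded pre-Lie algebra with sub-adjacent Lie algebra $\g$, and let $\g',\g'',\g'''$ be the successive derived algebras. Then $A$ characterizes perm bialgebras if and only if $\omega(\g',\g')\neq0$ and the two cubes $(a\diamond a)\diamond a$ and $a\diamond(a\diamond a)$ are linearly independent as functions of $a$. An analysis of the one-parameter family of exceptional identities then gives
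\[
\g'''\neq0\ \Longrightarrow\ \omega(\g'',\g'')\neq0\ \Longrightarrow\ A\text{ characterizes perm bialgebras}\ \Longrightarrow\ \omega(\g',\g')\neq0 .
\]
Thus the converse in \cite[Theorem~3.10]{LZB} holds for every $A$ whose Lie algebra is not solvable of derived length at most $3$. The number $3$ is optimal. Finite-dimensional symplectic Lie algebras with particular extra identities of degree three were studied earlier in the Novikov case \cite{AM}, where they are two-step solvable, and in the flat case \cite{BEL}.

\subsection{Outline of the paper}
Section~\ref{sec:2} sets up identities, doubles and bialgebras for a general operad.

Section~\ref{sec:3} contains the general criterion (Theorem~\ref{thm:crit}), its form for quadratic algebras (Theorem~\ref{thm:quad}) and the necessity of an invariant form (Theorem~\ref{thm:nec}).

Section~\ref{sec:4} gives the explicit criteria (Theorems~\ref{thm:perm} and~\ref{thm:prelie}), the least dimensions (Corollary~\ref{cor:dim}) and the solvability of the exceptions (Theorem~\ref{thm:solv}).

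The Appendix has the examples showing that the bounds are attained, and a simple algebra on $\bk[t,t^{-1}]$ which characterizes perm bialgebras.

The ground field $\bk$ has characteristic zero. Gradings are by an arbitrary abelian group and have finite-dimensional components. Finite-dimensional spaces are placed in degree $0$. A homogeneous map may have any degree. For a graded space $V$, we write $V^\circ=\oplus_\gamma V_{-\gamma}^*$ for the restricted dual and $V\hat\ot V=\prod_{\gamma,\gamma'}V_\gamma\ot V_{\gamma'}$. The group $S_n$ acts on $n$-linear maps by $(\sigma f)(x_1,\dots,x_n)=f(x_{\sigma(1)},\dots,x_{\sigma(n)})$. Unless otherwise stated, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\section{Identities, doubles and bialgebras}\label{sec:2}
We recall Koszul duality \cite{GK} and cyclic and anticyclic structures \cite{GeK,Cha} in a form suited to computation. We then describe bialgebras by their doubles. A finite-dimensional $S_3$-module $E$ and a sign $\eps=\pm1$ are fixed.

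\subsection{Identities of degree three}
\begin{defi}
An \textbf{$E$-algebra} is a vector space $V$ with bilinear operations $e(-,-)$, depending linearly on $e\in E$, such that $((12)e)(x,y)=e(y,x)$. It is \textbf{graded} if $V$ is graded and the operations are homogeneous of one common degree. It is \textbf{quadratic} if it carries a nondegenerate bilinear form $\omega$ such that $\omega(y,x)=\eps\omega(x,y)$ and the map
\[
e\mapsto t_e,\qquad t_e(x,y,z):=\omega(e(x,y),z),
\]
is $S_3$-equivariant. In a \textbf{quadratic graded} $E$-algebra, $\omega$ is also required to be homogeneous.
\end{defi}

For $f\in E$ put $f'=\eps(123)f$. In a quadratic $E$-algebra we have $\omega(f'(u,y),z)=\omega(u,f(y,z))$.

Let $F(E)$ be the $S_3$-module of multilinear expressions of degree three in $x_1,x_2,x_3$. It is the direct sum of three copies of $E\ot E$, where $(e\ot f)_k$ stands for $f'(e(x_i,x_j),x_k)$. For an $E$-algebra $V$, let $I(V)\subset F(E)$ be the $S_3$-submodule of expressions which vanish identically on $V$.

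For quadratic $V$ and $r\in F(E)$, put $\hat r(x_1,\dots,x_4)=\omega(r(x_1,x_2,x_3),x_4)$. For $r=(e\ot f)_k$ this is
\begin{equation}\label{eq:hat}
\hat r(x_1,x_2,x_3,x_4)=\omega(e(x_i,x_j),f(x_k,x_4)).
\end{equation}
We may therefore regard $F(E)$ as the span of the formal symbols $\omega(e(x_{\pi(1)},x_{\pi(2)}),f(x_{\pi(3)},x_{\pi(4)}))$ with $\pi\in S_4$. These are bilinear in $e,f$ and subject to the symmetry rules for $e$, $f$ and $\omega$. Renaming variables extends the action of $S_3$ to $S_4$, and $r\mapsto\hat r$ is equivariant. In particular, $I(V)$ is $S_4$-stable when $V$ is quadratic.

\begin{defi}
An $S_3$-submodule $\cR\subset F(E)$ defines a binary quadratic operad $\cP=\cP(E,\cR)$, whose algebras are the $E$-algebras $V$ with $\cR\subset I(V)$. If $\cR$ is $S_4$-stable, then $\cP$ is called \textbf{cyclic} for $\eps=1$ and \textbf{anticyclic} for $\eps=-1$.
\end{defi}

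Let $E^\vee=E^*\ot\sgn$, taken with the same sign $\eps$. Pair $F(E)$ with $F(E^\vee)$ by
\[
\langle(e\ot f)_k,(g\ot h)_l\rangle=\delta_{k,l}\langle e,g\rangle\langle f,h\rangle .
\]
Since $\langle f',h'\rangle=\langle f,h\rangle$, this is the pairing of \cite{GK}, and $\cP^!=\cP(E^\vee,\cR^\perp)$. Two formal symbols with the same $\pi$ pair to $\sgn(\pi)\langle e,g\rangle\langle f,h\rangle$, because this formula respects the symmetry rules and holds for $\pi=(i,j,k,4)$. Hence $\langle\sigma r,\sigma s\rangle=\sgn(\sigma)\langle r,s\rangle$ for $\sigma\in S_4$. So the orthogonal of a subspace stable under a subgroup of $S_4$ is stable under that subgroup.

Fix dual bases $\{e_\alpha\},\{e^\alpha\}$ of $E,E^\vee$ and $\{r_\nu\},\{r^\nu\}$ of $F(E),F(E^\vee)$. For linear maps $\Phi$ on $F(E)$ and $\Psi$ on $F(E^\vee)$, we have
\begin{equation}\label{eq:lin}
\sum_\nu\Phi(r_\nu)\ot\Psi(r^\nu)=0\iff(\ker\Psi)^\perp\subset\ker\Phi,
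\end{equation}
as one sees by applying functionals to the second factor. For an $E$-algebra $B$ and an $E^\vee$-algebra $A$, define a skew-symmetric bracket on $B\ot A$ by
\begin{equation}\label{eq:br}
[b_1\ot a_1,b_2\ot a_2]=\sum_\alpha e_\alpha(b_1,b_2)\ot e^\alpha(a_1,a_2).
\end{equation}

\begin{lem}\label{lem:alg}
$B\ot A$ is a Lie algebra if and only if $I(A)^\perp\subset I(B)$.
\end{lem}
\begin{proof}
The Jacobiator of three elements $b_i\ot a_i$ is $\sum_\nu r_\nu(b_1,b_2,b_3)\ot r^\nu(a_1,a_2,a_3)$. Apply Eq.~\eqref{eq:lin}.
\end{proof}

\subsection{Doubles and bialgebras}
\begin{defi}
An \textbf{$E$-pair} is a graded vector space $V$ with graded $E$-algebra structures on both $V$ and $V^\circ$. No compatibility is assumed.
\end{defi}
The operations on $V^\circ$ amount to homogeneous completed coproducts $\Delta_e:V\to V\hat\ot V$, through $\langle\xi\ot\eta,\Delta_e(x)\rangle=\langle e(\xi,\eta),x\rangle$.

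The \textbf{double} of $V$ is $\cD(V)=V\oplus V^\circ$ with the form
\begin{equation}\label{eq:can}
\omega(x+\xi,y+\eta)=\langle\xi,y\rangle+\eps\langle\eta,x\rangle,\qquad x,y\in V,\ \xi,\eta\in V^\circ .
\end{equation}
It has a unique quadratic $E$-algebra structure containing $V$ and $V^\circ$ as subalgebras. Indeed, $t_e$ must vanish on $V^3$ and $(V^\circ)^3$, it is prescribed on $V\times V\times V^\circ$ and $V^\circ\times V^\circ\times V$, and equivariance determines it elsewhere. Homogeneity ensures that each functional $t_e(u,v,-)$ is represented by an element of $\cD(V)$. We write $u=u_++u_-$ with $u_+\in V$ and $u_-\in V^\circ$, and set
\[
N(V)=\{r\in F(E):\hat r\text{ vanishes on }V\times V\times V^\circ\times V^\circ\}.
\]

\begin{defi}
Let $\cP=\cP(E,\cR)$ be cyclic or anticyclic. A \textbf{$\cP$-bialgebra} is a finite-dimensional $E$-pair $B$ such that $\cD(B)$ is a $\cP$-algebra, that is, $(\cD(B),B,B^*)$ is a Manin triple.
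\end{defi}

\begin{lem}\label{lem:dbl}
Let $V$ be an $E$-pair.
\begin{enumerate}
\item If $\cR$ is $S_4$-stable, then $\cR\subset I(\cD(V))$ if and only if $\cR\subset I(V)\cap I(V^\circ)\cap N(V)$.
\item If all operations on $V$, or all operations on $V^\circ$, are zero, then $N(V)=F(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to evaluate $\hat r$ on arguments each lying in $V$ or $V^\circ$. The value is zero if all four lie in the same summand. By $S_4$-stability, the other cases reduce to $V^3\times V^\circ$, $(V^\circ)^3\times V$ and $V^2\times(V^\circ)^2$.

(2) Suppose that the operations on $V^\circ$ vanish. Then $t_e$ vanishes whenever two arguments lie in $V^\circ$, so products between $V$ and $V^\circ$ lie in the isotropic subspace $V^\circ$. Hence Eq.~\eqref{eq:hat} gives zero on $V^2\times(V^\circ)^2$ for each $k$. The other case is symmetric.
\end{proof}

For $E=\sgn$ and $\eps=1$, a pair is a graded space $\fL$ with a skew-symmetric bracket and cobracket $\delta$. As in \cite{HBG,LZB}, it is a \textbf{completed Lie bialgebra} if $\fL$ and $\fL^\circ$ are Lie algebras and the cocycle condition $\delta([x,y])=x.\delta(y)-y.\delta(x)$ holds, where $x$ acts by $\ad(x)\hat\ot\id+\id\hat\ot\ad(x)$. On $\cD(\fL)$ put
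\[
J(X_1,X_2,X_3,X_4)=\sum_{k=1}^3\omega([X_i,X_j],[X_k,X_4]).
\]
For $x,y\in\fL$ and $\xi,\eta\in\fL^\circ$, invariance gives
\[
\omega([y,\xi],[x,\eta])=\langle\xi\ot\eta,(\ad(y)\hat\ot\id)\delta(x)-(\id\hat\ot\ad(x))\delta(y)\rangle .
\]
Hence $J(x,y,\xi,\eta)=\langle\xi\ot\eta,\delta([x,y])-x.\delta(y)+y.\delta(x)\rangle$. So the cocycle condition holds if and only if $J$ vanishes on $\fL^2\times(\fL^\circ)^2$.

\section{Affinization of bialgebras over cyclic and anticyclic operads}\label{sec:3}
We find all pairs which characterize the bialgebras over a given operad, and then relate them to quadratic algebras. In this section $\cP=\cP(E,\cR)$ is cyclic or anticyclic.

\subsection{The general criterion}
Let $B$ be a finite-dimensional $E$-pair and $A$ be an $E^\vee$-pair. Eq.~\eqref{eq:br} defines brackets on $\fL=B\ot A$ and on $\fL^\circ=B^*\ot A^\circ$. The second is dual to the cobracket
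\[
\delta(b\ot a)=\sum_\alpha\Delta_{e_\alpha}(b)\bullet\Delta_{e^\alpha}(a),\qquad\text{where }(b_1\ot b_2)\bullet(a_1\ot a_2)=(b_1\ot a_1)\ot(b_2\ot a_2).
\]

\begin{defi}
An $E^\vee$-pair $A$ \textbf{characterizes $\cP$-bialgebras} if, for every finite-dimensional $E$-pair $B$, the pair $B\ot A$ is a completed Lie bialgebra if and only if $B$ is a $\cP$-bialgebra.
\end{defi}

\begin{defi}
Let $A$ be an $E^\vee$-pair, and let $W\subset\cD(A)$ be the span of all $g(a,\xi)$ with $g\in E^\vee$, $a\in A$ and $\xi\in A^\circ$. We say that $A$ satisfies the \textbf{Frobenius condition} if
\begin{equation}\label{eq:frob}
\omega(w_+,w'_-)=\omega(w_-,w'_+),\qquad\forall w,w'\in W.
\end{equation}
Let $\theta$ be the automorphism of $F(E^\vee)$ which fixes $(g\ot h)_3$ and multiplies $(g\ot h)_1$ and $(g\ot h)_2$ by $\frac12$. Set $M(A)=\theta^{-1}(N(A))$.
\end{defi}
Let $H\subset S_4$ be generated by $(12)$ and $(34)$. It preserves $N(A)$ and commutes with $\theta$, so it preserves $M(A)$.

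\begin{lem}\label{lem:coc}
Let $X_m=b_m\ot a_m$ lie in $B\ot A$ for $m=1,2$ and in $B^*\ot A^\circ$ for $m=3,4$. Then
\begin{equation}\label{eq:J}
J(X_1,X_2,X_3,X_4)=\sum_{k,\alpha,\beta}\big(\omega(y_+,y'_-)\,\omega(w_+,w'_-)+\omega(y_-,y'_+)\,\omega(w_-,w'_+)\big),
\end{equation}
where $y=e_\alpha(b_i,b_j)$, $y'=e_\beta(b_k,b_4)$, $w=e^\alpha(a_i,a_j)$ and $w'=e^\beta(a_k,a_4)$. If $A$ satisfies the Frobenius condition, then $B\ot A$ satisfies the cocycle condition if and only if $M(A)^\perp\subset N(B)$.
\end{lem}
\begin{proof}
Regard $\cD(\fL)$ as a subspace of $\cD(B)\ot\cD(A)$. The form $\omega\ot\omega$ restricts to the canonical symmetric form on $\cD(\fL)$, and the orthogonal complement is $(B\ot A^\circ)\oplus(B^*\ot A)$. The trilinear form $\sum_\alpha t_{e_\alpha}\ot t_{e^\alpha}$ is alternating, and its restriction has the values which define the bracket of $\cD(\fL)$. So this bracket is the orthogonal projection of the bracket \eqref{eq:br} of $\cD(B)\ot\cD(A)$. That is,
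\[
[X_i,X_j]=\sum_\alpha(y_+\ot w_++y_-\ot w_-),\qquad [X_k,X_4]=\sum_\beta(y'_+\ot w'_++y'_-\ot w'_-),
\]
and Eq.~\eqref{eq:J} follows.

For $k=3$ the summand is $\omega(y,y')\omega(w,w')$, since $y_-$, $w_-$, $y'_+$ and $w'_+$ vanish. For $k=1,2$ we have $w,w'\in W$, so under Eq.~\eqref{eq:frob} the summand is $\frac12\omega(y,y')\omega(w,w')$. Hence
\[
J(X_1,X_2,X_3,X_4)=\sum_\nu\hat r_\nu(b_1,\dots,b_4)\,\widehat{\theta r^\nu}(a_1,\dots,a_4),
\]
and Eq.~\eqref{eq:lin} applies.
\end{proof}

The next lemma supplies pairs on which the cocycle condition can be tested in isolation.

\begin{lem}\label{lem:test}
Let $Z$ be a finite-dimensional space, and give $Z\oplus Z^*$ the form \eqref{eq:can}. For each of the six index pairs $mn\in\{12,23,31,14,24,34\}$, let $z_{mn}:E\to Z\oplus Z^*$ be linear. Assume that $z_{12}(E)\subset Z$, that $z_{34}(E)\subset Z^*$, and that $z_{mn}(E)$ is orthogonal to $z_{m'n'}(E)$ whenever $\{m,n\}\cap\{m',n'\}\neq\emptyset$. Define $\ell\in F(E)^*$ by
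\[
\ell((e\ot f)_k)=\omega(z_{ij}(e),z_{k4}(f)).
\]
Then there is a finite-dimensional $E$-pair $B$, with $Z\subset B$, $Z^*\subset B^*$ and elements $u_1,u_2\in B$, $u_3,u_4\in B^*$, such that
\[
e(u_m,u_n)=z_{mn}(e),\qquad I(B)=I(B^*)=F(E),\qquad N(B)=\bigcap_{\sigma\in H}\sigma(\ker\ell).
\]
Every $\ell\in F(E)^*$ arises in this way.
\end{lem}
\begin{proof}
Let $B=Z\oplus\mathrm{span}(u_1,u_2,v_3,v_4)$ and $B^*=Z^*\oplus\mathrm{span}(v_1,v_2,u_3,u_4)$, where $u_m$ and $v_m$ are dual. On $B\oplus B^*$ put
\[
t_e(u_m,u_n,z)=\omega(z_{mn}(e),z),\qquad z\in Z\oplus Z^*.
\]
Extend $t_e$ by equivariance to the permutations of these triples. Let it vanish on all other triples taken from the $u_m$, the $v_m$ and $Z\oplus Z^*$. Then $t_e$ vanishes on $B^3$ and on $(B^*)^3$, so the resulting quadratic $E$-algebra is the double of a pair structure on $B$.

Apart from $e(u_m,u_n)$ with $m\neq n$, the products of these spanning vectors lie in the span of the $v_m$, which is orthogonal to all products. By Eq.~\eqref{eq:hat} and the orthogonality assumption, $\hat r$ vanishes on all quadruples of spanning vectors except the permutations of $(u_1,u_2,u_3,u_4)$. On those, $\hat r(u_{\sigma(1)},\dots,u_{\sigma(4)})=\ell(\sigma r)$. This gives the formulas for $I(B)$, $I(B^*)$ and $N(B)$.

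Given $\ell$, take $Z=E\oplus E\oplus E$. Let $z_{ij}$ be the inclusion of the $k$-th summand. Let $z_{k4}(f)\in Z^*$ be the functional $e\mapsto\eps\ell((e\ot f)_k)$ on the $k$-th summand and zero on the others. These maps satisfy the assumptions and yield $\ell$.
\end{proof}

For an $S_3$-submodule $\cR'\subset F(E)$, let $T(\cR')$ be the free $\cP(E,\cR')$-algebra on three generators modulo all elements of degree at least four. It is finite-dimensional and $I(T(\cR'))=\cR'$. We make it a pair by giving its dual the zero operations.

\begin{thm}\label{thm:crit}
Let $A$ be an $E^\vee$-pair.
\begin{enumerate}
\item If $B\ot A$ is a completed Lie bialgebra for every $\cP$-bialgebra $B$, then $A$ satisfies the Frobenius condition.
\item $A$ characterizes $\cP$-bialgebras if and only if it satisfies the Frobenius condition and
\[
I(A)=I(A^\circ)=M(A)=\cR^\perp .
\]
\end{enumerate}
\end{thm}
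\begin{proof}
(1) Let $w=g(a,\xi)$ and $w'=h(a',\eta)$, with $a,a'\in A$ and $\xi,\eta\in A^\circ$. Let $Z$ have basis $c_1,c_2$ with dual basis $c_1^*,c_2^*$. Apply Lemma~\ref{lem:test} with
\[
z_{23}(e)=\langle e,g\rangle(c_1+c_2^*),\qquad z_{14}(e)=\langle e,h\rangle(c_1^*-\eps c_2),
\]
and the other four maps zero. The two vectors in parentheses span an isotropic subspace. So the assumptions hold and $\ell=0$, and $B$ is a $\cP$-bialgebra by Lemma~\ref{lem:dbl}. By Eq.~\eqref{eq:J},
\[
0=J(u_1\ot a',u_2\ot a,u_3\ot\xi,u_4\ot\eta)=\eps\,\omega(w_+,w'_-)-\eps\,\omega(w_-,w'_+).
\]

(2) The ``if'' part follows from Lemmas~\ref{lem:alg}, \ref{lem:dbl} and~\ref{lem:coc}. Suppose that $A$ characterizes $\cP$-bialgebras. The Frobenius condition holds by (1).

Take $B=T(\cR')$. Then $\delta=0$, so $B\ot A$ is a completed Lie bialgebra if and only if $I(A)^\perp\subset\cR'$. By Lemma~\ref{lem:dbl}, $B$ is a $\cP$-bialgebra if and only if $\cR\subset\cR'$. The choices $\cR'=\cR$ and $\cR'=I(A)^\perp$ give $I(A)^\perp=\cR$. Exchanging $B$ and $B^*$ gives $I(A^\circ)^\perp=\cR$.

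Finally, let $\ell\in F(E)^*$, and let $B$ be a pair which yields $\ell$ as in Lemma~\ref{lem:test}. Both $\cR$ and $M(A)^\perp$ are $H$-stable. Hence $B$ is a $\cP$-bialgebra if and only if $\ell(\cR)=0$, and $B\ot A$ is a completed Lie bialgebra if and only if $\ell(M(A)^\perp)=0$. As $\ell$ is arbitrary, $M(A)^\perp=\cR$.
\end{proof}

\begin{rmk}
Passing to orthogonal relations between products and coproducts is the idea of quadratic duality for dioperads \cite{Gan}. Its relevance to affinization was suggested in \cite{HBG,LZB}.
\end{rmk}

\subsection{Quadratic algebras}
Let $(A,\omega_A)$ be a quadratic graded $E^\vee$-algebra. We regard it as a pair by transporting its operations along the isomorphism $\varphi:A\to A^\circ$, $\varphi(a)=\omega_A(a,-)$.

\begin{thm}\label{thm:quad}
\begin{enumerate}
\item Every quadratic graded $E^\vee$-algebra $A$ characterizes the bialgebras over the operad $\cP(E,I(A)^\perp)$.
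\item Let $A$ be a quadratic graded $\cP^!$-algebra. Then $B\ot A$ is a completed Lie bialgebra for every $\cP$-bialgebra $B$, and $A$ characterizes $\cP$-bialgebras if and only if $I(A)=\cR^\perp$.
\item There is a finite-dimensional quadratic $\cP^!$-algebra $A_0$ such that both $A_0$ and $A_0[t,t^{-1}]$ characterize $\cP$-bialgebras.
\end{enumerate}
\end{thm}
\begin{proof}
In $\cD(A)$ we have $\omega(a,\varphi b)=\omega(\varphi a,b)=\omega_A(a,b)$. So $t_g(a,b,\varphi c)$ and $t_g(\varphi a,\varphi b,c)$ both equal $\omega_A(g(a,b),c)$. By equivariance, $t_g$ has this value whenever $\varphi$ is applied to one or two of $a,b,c$. Therefore
\[
g(a,\varphi b)=g(\varphi a,b)=g(a,b)+\varphi(g(a,b)).
\]
This implies the Frobenius condition. It also gives $\widehat{\theta s}(a_1,a_2,\varphi a_3,\varphi a_4)=\omega_A(s(a_1,a_2,a_3),a_4)$ for $s\in F(E^\vee)$. Hence $M(A)=I(A)=I(A^\circ)$. Since $I(A)^\perp$ is $S_4$-stable, Theorem~\ref{thm:crit} gives (1) and the equivalence in (2). The first claim of (2) follows from (1), because $I(A)^\perp\subset\cR$.

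For (3), let $A_0=\cD(T(\cR^\perp))$. It is a $\cP^!$-algebra by Lemma~\ref{lem:dbl}, and it contains $T(\cR^\perp)$. Hence $I(A_0)=\cR^\perp$. The $\ZZ$-graded algebra $A_0[t,t^{-1}]$ has the same identities, and it is quadratic for the form $(at^m,bt^n)\mapsto\delta_{m+n,0}\,\omega(a,b)$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:quad} applies to the Novikov and anti-pre-Lie operads, which are cyclic \cite{BDLW}. It also applies to the perm, pre-Lie, Leibniz, Zinbiel, diassociative and dendriform operads, which are anticyclic \cite{Cha}. The operad need not be Koszul.
\end{rmk}

Put $\Ann(A)=\{a\in A:g(a,A)=0\text{ for all }g\in E^\vee\}$. We call $A$ \textbf{graded simple} if some operation is nonzero and the only graded ideals are $0$ and $A$.

\begin{thm}\label{thm:nec}
Let $A$ be an $E^\vee$-pair such that $B\ot A$ is a completed Lie bialgebra for every $\cP$-bialgebra $B$. Assume either that $\Ann(A)=0$ and $\Ann(A^\circ)=0$, or that $A$ is graded simple and has a nonzero coproduct. Then $A$ is the pair associated with a quadratic graded $E^\vee$-algebra.
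\end{thm}
\begin{proof}
The Frobenius condition holds by Theorem~\ref{thm:crit}. The projections $W_+\subset A$ and $W_-\subset A^\circ$ of $W$ are graded subspaces. For $w=g(a,\xi)$ we have $\omega(w_-,b)=t_g(a,\xi,b)$ and $\omega(w_+,\eta)=t_g(a,\xi,\eta)$. By equivariance, the orthogonal of $W_-$ in $A$ is $\Ann(A)$, and the orthogonal of $W_+$ in $A^\circ$ is $\Ann(A^\circ)$.

Under either assumption $\Ann(A)=0$, so $W_-=A^\circ$. By Eq.~\eqref{eq:frob}, $w_-=0$ then implies $w_+=0$. So there is a linear map $\psi:A^\circ\to A$ with $w_+=\psi(w_-)$ for all $w\in W$, and
\begin{equation}\label{eq:psi}
\omega(\psi\xi,\eta)=\omega(\xi,\psi\eta),\qquad\forall\xi,\eta\in A^\circ .
\end{equation}
The map $\psi$ is homogeneous, since for homogeneous $a$ and $\xi$ the degrees of the two components of $g(a,\xi)$ differ by a constant. Applying Eq.~\eqref{eq:psi} to $g(a,\xi)_-$ and $\eta$, and then using equivariance, we obtain
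\begin{equation}\label{eq:sw}
t_g(a,\xi,\eta)=t_g(a,\xi,\psi\eta)=t_g(a,\psi\xi,\eta).
\end{equation}
In particular $g(a,\psi\xi)=g(a,\xi)_+$, so $W_+=\psi(A^\circ)$ is a graded ideal. Its orthogonal is $\Ann(A^\circ)$, and hence $W_+=A$ under either assumption. By Eq.~\eqref{eq:psi}, $\psi$ is then also injective.

Put $\varphi=\psi^{-1}$ and $\omega_A(a,b)=\omega(\varphi a,b)=\omega(a,\varphi b)$. This form is homogeneous and nondegenerate, and $\omega_A(b,a)=\eps\omega_A(a,b)$. By Eq.~\eqref{eq:sw} and equivariance, $t_g$ takes one value on the six triples obtained by applying $\varphi$ to one or two of $a,b,c$. This value is $t_g(a,b,\varphi c)=\omega_A(g(a,b),c)$, so $(A,\omega_A)$ is quadratic. It is also $t_g(\varphi a,\varphi b,c)$, so $g(\varphi a,\varphi b)=\varphi(g(a,b))$.
\end{proof}

\begin{rmk}
Some nondegeneracy assumption is needed. For $\eps=-1$, add to the algebra $A_0$ of Theorem~\ref{thm:quad} a one-dimensional summand with zero products and coproducts. The result still characterizes $\cP$-bialgebras, but its dimension is odd.
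\end{rmk}

\section{Affinization of perm bialgebras and pre-Lie bialgebras}\label{sec:4}
We turn the criterion into explicit conditions on a quadratic perm or pre-Lie algebra. We then show that the pre-Lie algebras which fail it are Lie solvable of derived length at most $3$.

\subsection{The explicit criteria}
We write products by juxtaposition and put $[a,b]=ab-ba$. A \textbf{perm algebra} satisfies $a(bc)=(ab)c=(ba)c$, and a \textbf{pre-Lie algebra} satisfies $[a,b]c=a(bc)-b(ac)$.

Take $\eps=-1$. Let $E$ have basis $m,m^\op=(12)m$, and let $E^\vee$ have basis $n,n^\op=(12)n$, with
\[
(23)m=-m,\quad(23)m^\op=m^\op-m,\quad(23)n=n-n^\op,\quad(23)n^\op=-n^\op .
\]
The tensor $m\ot n-m^\op\ot n^\op$ changes sign under $(12)$ and $(23)$, and it serves as $\sum_\alpha e_\alpha\ot e^\alpha$. An $E$-algebra or an $E^\vee$-algebra is a space with one product, given by $m$ or $n$ respectively. For $E$, equivariance of a skew-symmetric form means $\omega(ab,c)=\omega(a,[b,c])$. For $E^\vee$ it means
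\begin{equation}\label{eq:inv}
\omega(ab,c)=-\omega(b,[a,c]).
\end{equation}
These are the invariance conditions of \cite{LZB}. Eq.~\eqref{eq:inv} implies
\begin{equation}\label{eq:inv2}
\omega(ab,c)=\omega(a,cb),\qquad\omega([a,b],c)+\omega([b,c],a)+\omega([c,a],b)=0,
\end{equation}
and also
\begin{equation}\label{eq:jac}
\omega([a,b]c-a(bc)+b(ac),d)=\omega([[a,b],d]+[[b,d],a]+[[d,a],b],c).
\end{equation}

Let $\Rp\subset F(E)$ and $\Rl\subset F(E^\vee)$ be the spaces of perm and pre-Lie identities. Then $\dim\Rl=3$ and $\Rp=\Rl^\perp$ \cite{CL}. We write $S^\lambda$ for the irreducible $S_4$-module indexed by $\lambda$. The module $S^{(3,1)}$ has a nonzero $S_3$-invariant vector and no nonzero $S_3$-alternating vector. The opposite holds for $S^{(2,1,1)}$.

\begin{lem}\label{lem:rep}
$F(E^\vee)\cong2S^{(3,1)}\oplus2S^{(2,1,1)}$. The isotypic component of $S^{(2,1,1)}$ is the direct sum of two irreducible submodules $\Rl$ and $\cX$, where $\cX$ is spanned by the three expressions $x_k[x_i,x_j]$.
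\end{lem}
\begin{proof}
The symbols $\omega(x_{\pi(1)}x_{\pi(2)},x_{\pi(3)}x_{\pi(4)})$ are subject only to the skew-symmetry of $\omega$. So $F(E^\vee)$ is induced from the nontrivial character of $\{1,(13)(24)\}$. The $(-1)$-eigenspace of $(13)(24)$ has dimension $2$ in the two irreducible modules of dimension three, and it is zero in the others. Frobenius reciprocity gives the decomposition.

The space $\Rl$ contains the Jacobiator of the commutator. By Eq.~\eqref{eq:jac}, which is a formal consequence of invariance, the other $S_4$-translates of the Jacobiator are, up to sign, the three pre-Lie identities. Hence $\Rl$ is $S_4$-stable. By Eq.~\eqref{eq:inv}, $\cX$ is spanned by the symbols $\omega([x_i,x_j],[x_k,x_4])$, so it is also $S_4$-stable. These are distinct submodules of dimension three, and each contains a nonzero $S_3$-alternating vector. The claim follows.
\end{proof}

In particular both operads are anticyclic, as shown by Chapoton \cite{Cha}. Their bialgebras in the sense of Section~\ref{sec:2} are the perm bialgebras and the pre-Lie bialgebras, by the Manin triple descriptions in \cite[Theorem~3.20]{LZB} and \cite{Bai} (see also \cite[Theorem~4.9]{LZB}). The coproduct of a quadratic algebra is given by $(\omega\ot\omega)(\Delta(a),b\ot c)=-\omega(a,bc)$. The cobracket $\delta(b\ot a)$ is $\Delta(b)\bullet\Delta(a)$ minus its flip. Thus $B\ot A$ carries exactly the structure considered in \cite{LZB}.

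\begin{thm}\label{thm:perm}
A quadratic graded perm algebra $P$ characterizes pre-Lie bialgebras if and only if $(PP)P\neq0$.
\end{thm}
\begin{proof}
The $S_4$-module $F(E)/\Rp\cong\Rl^*\ot\sgn$ is irreducible by Lemma~\ref{lem:rep}. Hence $I(P)$ is $\Rp$ or $F(E)$, and the second case means $(PP)P=0$. Apply Theorem~\ref{thm:quad}.
\end{proof}

For a pre-Lie algebra $A$, let $\g=(A,[-,-])$, $\g'=[\g,\g]$, $\g''=[\g',\g']$ and $\g'''=[\g'',\g'']$.

\begin{thm}\label{thm:prelie}
A quadratic graded pre-Lie algebra $(A,\omega)$ characterizes perm bialgebras if and only if both of the following conditions hold.
\begin{enumerate}
\item $\omega(\g',\g')\neq0$.
\item The maps $a\mapsto(aa)a$ and $a\mapsto a(aa)$ from $A$ to $A$ are linearly independent.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:quad}, $A$ fails to characterize perm bialgebras if and only if the $S_4$-module $I(A)$ is strictly larger than $\Rl$. By Lemma~\ref{lem:rep}, this happens if and only if $I(A)$ contains $\cX$ or a copy of $S^{(3,1)}$. The first possibility means $\omega(\g',\g')=0$. The second means that $I(A)$ contains a nonzero $S_3$-invariant element. The $S_3$-invariant elements of $F(E^\vee)$ are the linearizations of the combinations of $(aa)a$ and $a(aa)$.
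\end{proof}

The lower bounds below concern arbitrary pairs, quadratic or not.

\begin{cor}\label{cor:dim}
The least dimension of a pair characterizing pre-Lie bialgebras is $2$. The least dimension of a pair characterizing perm bialgebras is $4$.
\end{cor}
\begin{proof}
These dimensions occur in Examples~\ref{ex:2} and~\ref{ex:4}. An algebra of dimension at most one satisfies $(ab)c=(ac)b$, which is not a perm identity. So the first bound follows from Theorem~\ref{thm:crit}.

Let $A$ characterize perm bialgebras. Then $I(A)=I(A^\circ)=\Rl$. The alternating expression $\sum_kx_k[x_i,x_j]\in\cX$ is therefore nonzero on both $A$ and $A^\circ$. It vanishes when one argument lies in the annihilator. Hence, if $\dim A\leq3$, then $\dim A=3$ and both annihilators vanish. Theorem~\ref{thm:nec} then gives a nondegenerate skew-symmetric form in dimension three, which is impossible.
\end{proof}

Let $W_n$ be the $\ZZ^n$-graded pre-Lie algebra of vector fields with Laurent polynomial coefficients in $n$ variables, with product $(u\partial_i)(v\partial_j)=u\partial_i(v)\partial_j$. By \cite[Theorem~A.1]{LZB}, it has no nondegenerate skew-symmetric invariant form. Its Lie algebra is simple, so it is graded simple, and Theorem~\ref{thm:nec} yields the following stronger obstruction.

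\begin{cor}
There is no nonzero homogeneous completed coproduct on $W_n$ for which $B\ot W_n$ is a completed Lie bialgebra for every perm bialgebra $B$.
\end{cor}

\subsection{Solvability of the exceptional pre-Lie algebras}
Condition (2) of Theorem~\ref{thm:prelie} fails if and only if there are scalars $p,q$, not both zero, such that
\begin{equation}\label{eq:cube}
(p+q)(aa)a=p\,a(aa),\qquad\forall a\in A.
\end{equation}

\begin{lem}
In a quadratic pre-Lie algebra, Eq.~\eqref{eq:cube} implies
\begin{align}
(p+q)\big((aa)b+(ab)a+(ba)a\big)&=p\big(b(aa)+a(ab)+a(ba)\big),\label{eq:II}\\
(p+q)(aa)b&=q\,b(aa)+(p-q)\,a(ba).\label{eq:V}
\end{align}
\end{lem}
\begin{proof}
Eq.~\eqref{eq:II} is a linearization of Eq.~\eqref{eq:cube}. Put $y=p\,ab+q\,ba$. Pairing Eq.~\eqref{eq:cube} with $b$ and using Eqs.~\eqref{eq:inv} and~\eqref{eq:inv2}, we get $\omega(aa,y)=0$. Linearizing in $a$ gives
\[
\omega(aa,p\,cb+q\,bc)+\omega(ac+ca,y)=0,
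\]
that is, $\omega(p(aa)b+q[aa,b]-2ya+ay,c)=0$ for all $c$. Hence
\[
(p+q)(aa)b-q\,b(aa)-2p(ab)a-2q(ba)a+p\,a(ab)+q\,a(ba)=0 .
\]
Adding Eq.~\eqref{eq:II}, we obtain $2(p+q)(aa)b=(p+q)\,b(aa)+(p-q)([a,b]a+a(ba))$. Substituting $[a,b]a=a(ba)-b(aa)$ gives Eq.~\eqref{eq:V}.
\end{proof}

One case of the next proof uses the following known result.

\begin{thm}\label{thm:engel}
{\rm(\cite{Gol,Tra})} Over a field of characteristic zero, a Lie algebra in which $\ad(a)^4=0$ for all $a$ is nilpotent of class at most $7$.
\end{thm}

\begin{thm}\label{thm:solv}
Let $(A,\omega)$ be a quadratic graded pre-Lie algebra which does not characterize perm bialgebras. Then $\omega(\g'',\g'')=0$ and $\g'''=0$. There is such an algebra with $\g''\neq0$.
\end{thm}
\begin{proof}
The last claim is Example~\ref{ex:8}. By Eq.~\eqref{eq:inv2}, an isotropic ideal of $\g$ is abelian, so it suffices to prove $\omega(\g'',\g'')=0$. This is clear if $\omega(\g',\g')=0$. By Theorem~\ref{thm:prelie}, we may therefore assume Eq.~\eqref{eq:cube}. Write $L_ab=ab$, $R_ab=ba$ and $D_a=L_a-R_a=\ad(a)$.

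\smallskip
\emph{Case 1: $pq\neq0$.} We first show that $a(a(aa))=0$. If $p+q=0$, this is immediate. Otherwise rescale so that $p+q=1$. Put $x=aa$ and $y=ax$, so that $xa=py$. Take $b=x$ in Eq.~\eqref{eq:V} and in $[a,b]a=a(ba)-b(aa)$. This gives
\[
xx=(p-q)\,ay,\qquad q\,ya=p\,ay-xx=q\,ay .
\]
Hence $ya=ay$. Eq.~\eqref{eq:II} with $b=x$ now reads
\[
0=q\,xx+(1+p)(1-p)\,ay=q(2p-q+1)\,ay=3pq\,ay,
\]
so $ay=0$. By Eq.~\eqref{eq:inv}, it follows that $\omega(a,D_a^3b)=0$ for all $a,b$.

Let $\tilde\g=\g\oplus\bk z$ be the central extension with bracket $[a,b]+\omega(a,b)z$. Let $U$ be the span of all elements $\ad(a)^4b$ of $\tilde\g$. By linearization $U$ is stable under derivations, so it is an ideal. We have just shown that its elements have zero $z$-component. For $u\in U$ and $b\in\g$, their bracket lies in $U$ and has $z$-component $\omega(u,b)$. Hence $\omega(U,\g)=0$, and $U=0$. By Theorem~\ref{thm:engel}, all brackets of eight elements of $\tilde\g$ vanish. So $\tilde\g'''=0$, and taking $z$-components gives $\omega(\g'',\g'')=0$.

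\smallskip
\emph{Case 2: $p=0$.} Eq.~\eqref{eq:V} gives $(aa)b=b(aa)-a(ba)=(ba)a-(ab)a$. Then Eq.~\eqref{eq:II} gives $(ba)a=0$. So the operators $R_a$ anticommute. Together with the pre-Lie identity, this yields
\begin{equation}\label{eq:DL}
[a,bc]-[b,ac]=[a,b]c-(bc)a+(ac)b=0 .
\end{equation}
Consider the associative algebra of $\mathrm{End}(A)$-valued alternating multilinear forms on $A$ under the exterior product. Regard $L$, $D$ and $R=L-D$ as $1$-forms. Eq.~\eqref{eq:DL} says that $DL=0$. Since $L$ and $D$ are representations of $\g$, the $2$-form $S=L^2-D^2$ is $(a,b)\mapsto R_{[a,b]}$. All values of $S$ and $R$ anticommute. Hence
\[
0=SR+RS=2L^3-L^2D-LD^2+2D^3=:C,\qquad 0=S^2=L^4-L^2D^2+D^4 .
\]
From $CL=0$ and $DC=0$ we get $L^4=D^4=0$, and then $L^2D^2=0$. From $LC=0$ and $CD=0$ we get $L^3D=2LD^3$ and $LD^3=2L^3D$, so both vanish. As $DL=0$, it follows that $R^4=(L-D)^4=0$. By anticommutativity this means $R_aR_bR_cR_d=0$ for all $a,b,c,d$.

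The operators $R_a$ are self-adjoint by Eq.~\eqref{eq:inv2}. So the subspace $(AA)A$ is isotropic, and it contains $\g''$.

\smallskip
\emph{Case 3: $q=0$.} Eq.~\eqref{eq:V} gives $(xx)a=x(ax)$. By the pre-Lie identity,
\begin{equation}\label{eq:6}
[a,xx]=[a,x]x .
\end{equation}
Linearizing this and adding the Jacobi identity for $[a,[b,c]]$, we get
\begin{equation}\label{eq:3}
2[a,bc]=[a,b]c+b[a,c]+[[a,b],c].
\end{equation}
Let $u=[a,b]$. By Eqs.~\eqref{eq:6} and~\eqref{eq:3},
\[
2[u,x]x=2[u,xx]=2[a,[b,x]x]-2[b,[a,x]x]=[u,x]x+[[b,x],[a,x]]+[[u,x],x].
\]
Writing $D=D_x$, this says $x(D[a,b])=[Da,Db]$. Therefore
\begin{equation}\label{eq:5}
\omega([Da,Db],c)=-\omega(D[a,b],Dc).
\end{equation}
Setting $a=x$ gives $\omega(D^2b,Dc)=0$. Linearizing this in $x$, we get
\begin{equation}\label{eq:E}
\omega([a,Db],Dc)+\omega(D[a,b],Dc)+\omega(D^2b,[a,c])=0 .
\end{equation}

For $a_1,a_2,a_3\in A$ put $\alpha_k=\omega(D[a_i,a_j],Da_k)$ and $\beta_k=\omega(D^2a_k,[a_i,a_j])$. By Eq.~\eqref{eq:E},
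\[
\omega([a_i,Da_j],Da_k)=\beta_j-\alpha_k,\qquad\omega([a_j,Da_i],Da_k)=\alpha_k-\beta_i .
\]
Since $D$ is a derivation of $\g$, the difference of the left sides is $\alpha_k$. Thus $\beta_i+\beta_j=3\alpha_k$. By Eqs.~\eqref{eq:5} and~\eqref{eq:inv2},
\begin{align*}
-\alpha_k=\omega([Da_i,Da_j],a_k)&=\omega([a_k,Da_j],Da_i)-\omega([a_k,Da_i],Da_j)\\
&=(\alpha_i-\beta_j)-(\beta_i-\alpha_j)=\alpha_i+\alpha_j-3\alpha_k .
\end{align*}
Hence $\alpha_1=\alpha_2=\alpha_3$. In terms of the skew-symmetric form $\vartheta(a,c)=\omega(Da,Dc)$, this means that $\vartheta([b,a],c)=\vartheta(a,[b,c])$.

A commutator of self-adjoint operators is skew-adjoint. So for $v\in\g'$ the operator $\ad(v)$ is both self-adjoint and skew-adjoint for $\vartheta$, and $\vartheta([v,A],A)=0$. Consequently $\vartheta([b,a],v)=\vartheta(a,[b,v])=0$. We have proved that $\omega([x,u],[x,v])=0$ for all $x\in A$ and $u,v\in\g'$.

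On $\g'$, the four-linear form $\omega([x,u],[y,v])$ is therefore skew-symmetric in each of the pairs $(x,u)$, $(y,v)$ and $(x,y)$. So it is alternating. But it changes sign under the even permutation exchanging $(x,u)$ with $(y,v)$. Hence it vanishes, that is, $\omega(\g'',\g'')=0$.
\end{proof}

\begin{rmk}
The pre-Lie algebra on $\bk[t,t^{-1}]\oplus\bk[s,s^{-1}]$ in \cite[Example~3.6]{LZB} contains $W_1$, so its Lie algebra is not solvable. The perm algebra in \cite[Example~4.2]{LZB}, taken with its natural $\ZZ^2$-grading, has nonzero triple products. Thus Theorems~\ref{thm:quad}, \ref{thm:perm} and~\ref{thm:solv} contain \cite[Theorems~3.10 and~4.6]{LZB}.
\end{rmk}

\appendix
\section*{Appendix. Constructions of extremal examples}
\setcounter{section}{1}
\setcounter{thm}{0}
The first three examples attain the bounds in Corollary~\ref{cor:dim} and Theorem~\ref{thm:solv}. The last one affinizes perm bialgebras with a single copy of the Laurent polynomials. Products of basis elements which are not listed are zero.

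\begin{ex}\label{ex:2}
Let $P$ have basis $x,y$, with $xx=x$, $xy=y$ and $\omega(x,y)=1$. This is a quadratic perm algebra, and $(xx)x\neq0$. By Theorem~\ref{thm:perm}, it characterizes pre-Lie bialgebras.
\end{ex}

\begin{ex}\label{ex:4}
Consider the Lie algebra with basis $h,x,y,z$ and brackets
\[
[h,x]=x,\qquad[h,y]=y,\qquad[h,z]=2z,\qquad[x,y]=z .
\]
Let $\omega(a,b)$ be the coefficient of $z$ in $[a,b]$. This is a nondegenerate $2$-cocycle, so Eq.~\eqref{eq:inv} defines a quadratic pre-Lie algebra $A$ \cite{Chu}. Its products are
\[
ah=-2a\ \ (a\in A),\qquad hx=-x,\qquad hy=-y,\qquad xy=-yx=\tfrac12z .
\]
We have $x,y\in\g'$ and $\omega(x,y)=1$. Moreover $(hh)h=h(hh)=4h$, whereas $a(aa)-(aa)a=-x$ for $a=h+x$. So the two cubes are linearly independent. By Theorem~\ref{thm:prelie}, $A$ characterizes perm bialgebras.
\end{ex}

\begin{ex}\label{ex:8}
Let $V$ have basis $h,x,y,z$ and products
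\[
hx=x,\qquad hy=y,\qquad hz=2z,\qquad xy=-yx=z .
\]
This is a pre-Lie algebra satisfying $(ab)d+(ad)b=0$. The symbol of this identity, paired with $c$, is $\omega(ab,cd)+\omega(ad,cb)$. Isolating $a$ or $c$ gives the identity itself. Isolating $b$ or $d$ gives Eq.~\eqref{eq:DL}, which also holds in $V$. Hence $I(V)$ contains all $S_4$-translates of the identity.

Give $V^*$ the zero product. By Lemma~\ref{lem:dbl}, $A=\cD(V)$ is a quadratic pre-Lie algebra of dimension $8$ satisfying the same identity. So $(aa)a=0$ in $A$, and $A$ does not characterize perm bialgebras. On the other hand $[[h,x],[h,y]]=2z$, so $\g''\neq0$.
\end{ex}

\begin{ex}
On $A=\bk[t,t^{-1}]$ define
\[
t^m\diamond t^n=\frac{(2n-1)(2m+n-1)}{2m+2n-1}\,t^{m+n},\qquad\omega(t^m,t^n)=(n-m)\,\delta_{m+n,1}.
\]
The commutator is the Witt bracket $[t^m,t^n]=(n-m)t^{m+n}$. The form is nondegenerate, since $n-m$ is odd when $m+n=1$. On $(t^m,t^n,t^{1-m-n})$, both sides of Eq.~\eqref{eq:inv} equal $-(2n-1)(2m+n-1)$. By Eq.~\eqref{eq:jac}, $A$ is a quadratic $\ZZ$-graded pre-Lie algebra. The product is one of the graded pre-Lie structures on the Witt algebra classified in \cite{KCB}.

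The Witt algebra is simple, so Theorem~\ref{thm:solv} applies. For a finite-dimensional space $P$ with a product and a coproduct, $P\ot\bk[t,t^{-1}]$ is therefore a completed Lie bialgebra if and only if $P$ is a perm bialgebra.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AM} T.~A\"it Aissa, W.~Mansouri, Symplectic Novikov Lie algebra, arXiv:2106.15165.

\bibitem{Bai} C.~Bai, Left-symmetric bialgebras and an analogue of the classical Yang-Baxter equation, \textit{Commun. Contemp. Math.} 10 (2008), 221--260.

\bibitem{BDLW} C.~Bai, V.~Dotsenko, G.~Liu, H.~Wang, The operad of anti-pre-Lie algebras and its Lie elements, arXiv:2610.15858.

\bibitem{BEL} M.~Boucetta, H.~El Ouali, H.~Lebzioui, Flat symplectic Lie algebras, arXiv:2204.13677.

\bibitem{Cha} F.~Chapoton, On some anticyclic operads, \textit{Algebr. Geom. Topol.} 5 (2005), 53--69.

\bibitem{CL} F.~Chapoton, M.~Livernet, Pre-Lie algebras and the rooted trees operad, \textit{Int. Math. Res. Not.} 8 (2001), 395--408.

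\bibitem{Chu} B.~Chu, Symplectic homogeneous spaces, \textit{Trans. Amer. Math. Soc.} 197 (1974), 145--159.

\bibitem{Gan} W.~Gan, Koszul duality for dioperads, \textit{Math. Res. Lett.} 10 (2003), 109--124.

\bibitem{GeK} E.~Getzler, M.~Kapranov, Cyclic operads and cyclic homology, In ``Geometry, Topology, and Physics'', International Press, Cambridge, MA, 1995, 167--201.

\bibitem{GK} V.~Ginzburg, M.~Kapranov, Koszul duality for operads, \textit{Duke Math. J.} 76 (1994), 203--272.

\bibitem{Gol} M.~Golovanov, Nilpotency class of 4-Engel Lie rings, \textit{Algebra i Logika} 25 (1986), 508--532.

\bibitem{HBG} Y.~Hong, C.~Bai, L.~Guo, Infinite-dimensional Lie bialgebras via affinization of Novikov bialgebras and Koszul duality, \textit{Commun. Math. Phys.} 401 (2023), 2011--2049.

\bibitem{Hou} B.~Hou, Affinization of dendriform D-bialgebras, Lie bialgebras and solutions of classical Yang-Baxter equation, arXiv:2601.17456.

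\bibitem{HL} B.~Hou, Y.~Lin, Lie bialgebras constructed from Zinbiel bialgebras and Leibniz bialgebras, arXiv:2604.27546.

\bibitem{HLLZ} H.~Hu, Y.~Li, G.~Liu, S.~Zheng, Bialgebra theory, the Yang-Baxter equation and relative Rota-Baxter operators for diassociative algebras, arXiv:2606.08627.

\bibitem{KCB} X.~Kong, H.~Chen, C.~Bai, Classification of graded left-symmetric algebraic structures on Witt and Virasoro algebras, \textit{Internat. J. Math.} 22 (2011), 201--222.

\bibitem{LZB} Y.~Lin, P.~Zhou, C.~Bai, Infinite-dimensional Lie bialgebras via affinization of perm bialgebras and pre-Lie bialgebras, arXiv:2409.13230.

\bibitem{SW} Q.~Sun, Y.~Wang, Pre-perm bialgebras and their affinization to infinite-dimensional Leibniz-dendriform bialgebras, arXiv:2612.22401.

\bibitem{Tra} G.~Traustason, Engel Lie-algebras, \textit{Quart. J. Math. Oxford Ser. (2)} 44 (1993), 355--384.

\bibitem{Ward} B.~Ward, Six operations formalism for generalized operads, arXiv:1701.01374.

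\end{thebibliography}
\end{document}
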